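\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
We show that a connected special biserial algebra has a maximal green sequence as soon as one vertex of its quiver has degree less than four. In particular every gentle algebra has one, which answers a question of Garver and Serhiyenko. We determine exactly which quivers force existence, and we classify the domestic special biserial algebras and the Brauer graph algebras that have a maximal green sequence. The sequences we construct are linear. We also prove that every special biserial algebra has only finitely many linear maximal green sequences, with a bound depending only on the number of simple modules.
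\end{abstract}

\title{Existence and Finiteness of Maximal Green Sequences for Special Biserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Keller introduced maximal green sequences as special sequences of quiver mutations that yield quantum dilogarithm identities \cite{Kel}. The notion extends to any finite dimensional algebra $\Lambda=KQ/I$, where it means a finite maximal chain of torsion classes \cite{BST1,DK}. The most concrete examples are the \emph{linear} ones, obtained by listing the stable modules of a slope function in order of slope \cite{Igu}.

Much of the literature concerns two problems.
\begin{enumerate}
\item Decide whether $\Lambda$ has a maximal green sequence.
\item Decide whether the number of such sequences is finite.
\end{enumerate}

Acyclic quivers always have maximal green sequences \cite{BDP}, and the number is finite for quivers mutation equivalent to Dynkin or Euclidean ones \cite{BDP,BHIT}. Mills settled existence for quivers of finite mutation type \cite{Mil}. Garver and Serhiyenko took up both problems for string algebras. They proved finiteness for domestic string algebras \cite[Corollary 4.4]{GS}. They proved existence when \emph{every} vertex of $Q$ has degree at most three, and when $\Lambda$ is gentle and domestic \cite[Corollary 4.8, Theorem 4.9]{GS}, and they asked whether existence holds for all gentle algebras. Fu, Geng, Liu and Zhou later showed that the support $\tau$-tilting graph of a gentle algebra is connected \cite{FGLZ}. Connectedness gives a path of mutations between the two extreme torsion classes, but that path need not be increasing.

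Our aim is to treat all special biserial algebras, a class containing the string, gentle and Brauer graph algebras. Let $\Lambda$ be such an algebra, connected and with $n\ge2$ vertices. In Theorem~\ref{exist} we prove that a \emph{single} vertex of degree at most three gives a linear maximal green sequence. Hence every gentle algebra has one (Corollary~\ref{gentle}). If all vertices have degree four, the nonzero paths run along certain oriented cycles, which we call threads. Theorem~\ref{exist} then gives a linear maximal green sequence whenever some thread misses some vertex. This is optimal: if no thread misses a vertex and the relations are long enough, there is no maximal green sequence at all (Theorem~\ref{none}).

We obtain complete answers to the first problem in two cases. A domestic $\Lambda$ has a maximal green sequence if and only if $Q$ is not an oriented cycle with all arrows doubled (Theorem~\ref{domestic}). A Brauer graph algebra has one if and only if some vertex of its graph does not lie on every edge (Corollary~\ref{brauer}). For the second problem, Theorem~\ref{finite} shows that \emph{every} special biserial algebra has only finitely many linear maximal green sequences, and that their number is bounded by a computable function of $n$.

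These results have two limits. The finiteness theorem concerns only linear sequences, so it complements \cite[Corollary 4.4]{GS} without containing it. Also, when all threads pass through every vertex and some relations are short, we have no general closed criterion for existence. In that case we can decide algorithmically whether a linear sequence exists (Corollary~\ref{alg}).

For existence we split the simple modules into two groups with widely separated slopes. This develops the ordering of simples in \cite[Theorem 4.7]{GS} and is related to Aoki's sign decomposition \cite{Aok}. For finiteness we view a stable string as an orbit of a partial interval exchange. We close up a long orbit using Vorobets' effective form \cite{Vor} of Masur's theorem on periodic geodesics \cite{Mas}. The guiding picture, in which stable objects are saddle connections and cylinders on a flat surface, is that of \cite{HKK}. In that setting Tahar showed that a surface without cylinders of finite area has finitely many saddle connections, and he gave uniform bounds on chambers in which no surface has such a cylinder \cite{Tah}. We need a bound that is uniform over all slope functions without stable bands and that respects the relations of $\Lambda$.

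Section~\ref{prelim} collects background. Section~\ref{bricks} contains the lemmas on stable modules, and Section~\ref{main} derives the main results from them.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is algebraically closed, $\Lambda=KQ/I$ with $I$ admissible, and $n=|Q_0|$. Paths are composed from left to right, modules are finite dimensional, and $S(i)$ is the simple module at $i$. For $S\subseteq Q_0$ we put $\Lambda_S=\Lambda/\langle e_i: i\notin S\rangle$.

\subsection{Maximal green sequences}
A \emph{maximal green sequence} is a finite maximal chain $0=\T_0\subset\dots\subset\T_r=\md\Lambda$ of torsion classes. We use the following facts.
\begin{itemize}
\item[(M1)] There is a unique brick $M_i$ such that $\T_i\cap\T_{i-1}^\perp$ consists of the iterated extensions of $M_i$ \cite[Theorem 3.3]{DIRRT}. So every module $X$ has a filtration $0=X_0\subseteq\dots\subseteq X_r=X$ with $X_i/X_{i-1}$ filtered by $M_i$.
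\item[(M2)] This identifies maximal green sequences with the finite sequences of bricks $M_1,\dots,M_r$ that satisfy $\Hom(M_i,M_j)=0$ for $i<j$ and into which no further brick can be inserted \cite[Theorem A.3]{DK}.
\item[(M3)] The $\T_i$ correspond to basic two-term silting complexes, starting with $\Lambda[1]$ and ending with $\Lambda$. Consecutive complexes share $n-1$ indecomposable summands \cite{AIR,DIJ}.
\item[(M4)] If $\Lambda'$ is a quotient algebra of $\Lambda$, then $\T\mapsto\T\cap\md\Lambda'$ is a surjective lattice morphism \cite[Theorem 5.12]{DIRRT}. After deleting repetitions, it therefore takes a maximal green sequence to a maximal green sequence.
\end{itemize}

We evaluate vectors in $\R^{Q_0}$ on modules by pairing with the dimension vector. A pair $(\theta,m)\in\R^{Q_0}\times\R_{>0}^{Q_0}$ defines a \emph{slope function} $\mu(M)=\theta(M)/m(M)$. A module $M\ne0$ is \emph{$\mu$-stable} if $\mu(N)<\mu(M)$ for all submodules $0\ne N\subsetneq M$. Stable modules are bricks. The $\mu$-stable modules of slope $\rho$ are the \emph{$\eta$-stable} modules for $\eta=\theta-\rho m$: those $M\neq 0$ with $\eta(M)=0$ and $\eta(N)<0$ for all $0\ne N\subsetneq M$.

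Suppose that there are finitely many $\mu$-stable modules and that their slopes are distinct. Listed by decreasing slope, they form a maximal green sequence \cite[Theorem 3.5]{BST2}. Such a sequence is called \emph{linear}. We need the following standard consequences of the wall and chamber structure.

\begin{prop}\label{open}
\textup{(a)} If a maximal green sequence satisfies $\mu(M_1)>\dots>\mu(M_r)$, then the $\mu$-stable modules are exactly the $M_i$.

\textup{(b)} $\Lambda$ has a linear maximal green sequence if and only if there are a nonempty open set $U$ of pairs $(\theta,m)$ and a finite set $\mathcal B$ of modules containing, up to isomorphism, all stable modules of all members of $U$.
\end{prop}

\begin{proof}
(a) Let $X$ be stable, and let $i$ be least with $X_i\ne0$ in (M1). Then $M_i\subseteq X$ and $\mu(M_i)\ge\mu(X)$, so $X=M_i$. The stable modules thus form a maximal green sequence which is a subsequence of the given one. By (M2) it is the whole sequence.

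(b) Necessity follows from (a), since the inequalities there are open. For sufficiency we use two results. By \cite[Theorem 1.4]{Asa}, the interior of the set of $\eta$ with no stable module has as its connected components the open cones spanned by the $g$-vectors of the basic two-term silting complexes. By \cite[Theorem 1.1]{BST1}, if $\eta$ lies in the relative interior of a $j$-dimensional face of such a cone, then there are exactly $n-j$ modules that are $\eta$-stable.

The set $\Omega=\{\theta-\rho m:(\theta,m)\in U,\ \rho\in\R\}$ is open. The hyperplanes $\eta(M)=0$, for $M\in\mathcal B$, cut any open ball in $\Omega$ into finitely many convex open pieces on which there is no stable module. Each piece lies in one open cone, so $\Omega$ is covered by the closed cones. These have only countably many faces. Hence we can choose $(\theta,m)\in U$ so that the line $\theta+\R m$ misses all faces of dimension at most $n-2$. Then there is at most one stable module of each slope.
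\end{proof}

\subsection{String and band modules}
Suppose that $I$ is generated by paths. A \emph{letter} is an arrow, called \emph{direct}, or the formal \emph{inverse} of an arrow. A \emph{string} is a walk $\gamma=c_1\cdots c_d$ in which no letter is followed by its inverse, and such that neither $\gamma$ nor $\gamma^{-1}$ contains a path in $I$. A \emph{run} is a maximal substring whose letters are all direct or all inverse. The string module $M(\gamma)$ has a basis indexed by the $d+1$ vertices of the walk.

A substring $u$, possibly of length zero, is a \emph{submodule substring} if it is preceded by a direct letter and followed by an inverse letter. It is a \emph{quotient substring} if it is preceded by an inverse letter and followed by a direct letter. The conditions are void at the ends of $\gamma$. In these two cases $M(u)$ is a submodule, respectively a quotient, of $M(\gamma)$.

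A \emph{band} is a primitive closed walk $w$ all of whose powers are strings. It gives band modules $M(w,\lambda,k)$ for $\lambda\in K^*$ and $k\geq1$, and a periodic bi-infinite string $w^\Z$. A \emph{peak} of $w$ is a vertex of $w^\Z$ where an inverse letter is followed by a direct one. A \emph{valley} is a vertex where a direct letter is followed by an inverse one. The top of a band module is supported exactly on the peaks, and its socle exactly on the valleys.

\subsection{Special biserial algebras}
The algebra $\Lambda$ is \emph{special biserial} if the following hold.
\begin{itemize}
\item[(S1)] Each vertex is the source of at most two arrows and the target of at most two arrows.
\item[(S2)] Each arrow $\alpha$ has at most one arrow $\beta$ with $\alpha\beta\ne0$ in $\Lambda$, and at most one arrow $\beta'$ with $\beta'\alpha\ne0$ in $\Lambda$.
\end{itemize}
It is a \emph{string algebra} if moreover $I$ is generated by paths. A string algebra is \emph{gentle} if $I$ is generated by paths of length two, and each arrow begins at most one and ends at most one such relation.

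Over a string algebra, every indecomposable module is a string or band module \cite{BR,WW}. By (S1) and (S2), a letter can be followed in a string by at most one direct and at most one inverse letter. The same holds for the letters preceding it.

\begin{prop}\label{known}
Let $\Lambda$ be a string algebra.
\begin{itemize}
\item[(a)] \cite{Kra} If $\Hom(M(\gamma),M(w,\lambda,1))\ne0$, then some quotient substring of $\gamma$ is, up to inversion, a submodule substring of $w^\Z$.
\item[(b)] \cite[Lemma 3.1]{GS} No maximal green sequence contains a band module.
\end{itemize}
\end{prop}

For special biserial $\Lambda$, let $\overline\Lambda$ be the quotient by the socles of the non-uniserial indecomposable projective-injective modules. This is a string algebra with quiver $Q$, and all other indecomposable $\Lambda$-modules are $\overline\Lambda$-modules \cite{WW}. Strings and bands of $\Lambda$ mean those of $\overline\Lambda$. We call $\Lambda$ \emph{domestic} if it has finitely many bands.

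We say that $Q$ is \emph{$2$-regular} if every vertex has two incoming and two outgoing arrows. In that case (S2) provides a permutation $\pi$ of $Q_1$ with $s(\pi\alpha)=t(\alpha)$, such that $\alpha\beta=0$ whenever $\beta\ne\pi\alpha$. We call any such $\pi$ a \emph{successor permutation}.

\begin{defn}
The \emph{threads} of $\pi$ are the oriented cycles formed by its orbits. A thread is \emph{sincere} if it passes through every vertex.
\end{defn}

Together the threads pass through each vertex twice. So if all of them are sincere, there are either two threads of length $n$ or one of length $2n$.

\section{Properties of stable bricks}\label{bricks}

We first show that a long stable string forces a stable band. We then give a way to build slope functions with few stable modules.

Let $\eta\in\R^{Q_0}$. An \emph{$\eta$-height function} on a finite or bi-infinite string with letters $c_i$ is a sequence of real numbers $h_i$ such that
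\[
h_{i+1}=h_i+\eta_{t(c_i)},\qquad h_i>0\text{ if $c_i$ is direct},\qquad h_i<0\text{ if $c_i$ is inverse}.
\]
For a word $u$, we write $\eta[u]$ for the sum of $\eta_{t(c)}$ over the letters $c$ of $u$.

\begin{lem}\label{height}
Let $\Lambda$ be a string algebra, let $\mu=\theta/m$, and let $\eta=\theta-\rho m$.
\begin{itemize}
\item[(a)] If $M(\gamma)$ is $\eta$-stable, then $\gamma$ has an $\eta$-height function.
\item[(b)] If two strings with $\eta$-height functions contain the same letter with the same height, then they agree on both sides of that letter as far as both extend.
\item[(c)] If $w$ is a band and $w^\Z$ has a periodic $\eta$-height function, then some band module is $\mu$-stable.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $h_i=\eta(M(c_1\cdots c_{i-1}))$. This module is a proper quotient of $M(\gamma)$ if $c_i$ is direct, and a proper submodule if $c_i$ is inverse.

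(b) A letter and its height determine the height of each neighboring letter. The sign of that height gives the direction of the neighbor, and the direction determines the neighbor.

(c) Periodicity gives $\eta[w]=0$, so $M=M(w,1,1)$ has slope $\rho$. A submodule substring $u$ of $w^\Z$ lies between a direct letter $c_i$ and an inverse letter $c_j$. Thus $\eta(M(u))=h_j-h_i<0$, that is, $\mu(M(u))<\rho$. Among the nonzero submodules of $M$ of maximal slope, let $N$ have least dimension. Then $N$ is stable and $\mu(N)\ge\rho$. If $N$ were a string module, then by Proposition~\ref{known}(a) one of these $M(u)$ would be a quotient of $N$. This would give $\mu(M(u))\ge\mu(N)\ge\rho$. So $N$ is a band module.
\end{proof}

A translation surface is obtained from plane polygons by gluing pairs of parallel sides by translations. We regard all vertices of the polygons as singular points.

\begin{thm}\cite[Theorem 1.3]{Vor}\label{vor}
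Let $X$ be a compact connected translation surface of area $A$ whose cone angles at the singular points add up to $2\pi\sigma$. Then $X$ contains a cylinder of closed geodesics with circumference at most $2^{2^{4\sigma}}\sqrt A$ and area at least $A/\sigma$.
\end{thm}

The width of this cylinder is at least $\sqrt A/\kappa(\sigma)$, where $\kappa(\sigma)=\sigma\,2^{2^{4\sigma}}$.

The next lemma says that a long orbit of a partial interval exchange can be closed up by tilting. The point is that the required length depends only on the number of intervals. The count of gaps in the proof is the one familiar from the three gap theorem.

\begin{lem}\label{closing}
There are computable integers $N_k$ with the following property. Let $b_0,\dots,b_{N-1}$ be a sequence of at most $k$ different labels, with $N\ge N_k$. Suppose each label $b$ carries real numbers $a(b)$ and $m(b)>0$. Let $x_0,\dots,x_N\in\R$ satisfy $x_{i+1}=x_i+a(b_i)$, and let $J_b$ be the convex hull of $\{x_i:b_i=b\}$. Assume that the intervals $J_b$ are pairwise disjoint, and that so are the intervals $J_b+a(b)$. Then there are $\rho\in\R$ and a periodic sequence $(b'_j,y_j)_{j\in\Z}$ such that
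\[
y_j\in J_{b'_j},\qquad y_j-\rho\,m(b'_j)\in J_{b'_j},\qquad y_{j+1}=y_j-\rho\,m(b'_j)+a(b'_j).
\]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ the statement is vacuous with $N_0=1$. Let $k\geq1$ and $R=N_{k-1}$. Put
\[
L(H)=k+(k+2)(H+2),\qquad f(H)=R\bigl(L(H)^2\kappa(L(H))^2+1\bigr).
\]
Define $H_0=0$ and $H_{j+1}=f(H_j)$, and let $N_k=k+1+(k+2)H_{k+3}$.

Let $b_*$ be a label with $m(b_*)$ maximal. If some $R$ consecutive terms $b_i$ avoid $b_*$, we apply the induction hypothesis to them. So we may assume that any $R$ consecutive terms include $b_*$. Rescaling $m$ only rescales $\rho$, so we may assume that $m(b_*)=1$. If $x_i=x_j$ with $i<j$, the conclusion holds with $\rho=0$. So we assume that $x_0,\dots,x_N$ are distinct.

Let $T$ be the injective map that translates each $J_b$ by $a(b)$. The points $x_0,\dots,x_{N-1}$ bound $N-1$ consecutive open intervals. At most $k-1$ of these lie between two different hulls $J_b$, and we call the others \emph{gaps}. So there are at least $N-k$ gaps.

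If $G=(x_i,x_j)$ is a gap, then $TG=(x_{i+1},x_{j+1})$ contains none of $x_1,\dots,x_N$, because $T$ is injective. Hence $TG$ is a gap unless it contains $x_0$, has $x_N$ as an endpoint, or lies between two hulls. This excludes at most $1+2+(k-1)=k+2$ gaps $G$. Since $T$ raises the index of the left endpoint, the gaps are partitioned into at most $k+2$ \emph{towers} $G,TG,\dots,T^{\ell-1}G$. We call $\ell$ the \emph{size} of the tower, and the common length of its gaps its \emph{width}.

For some $0\le j\le k+2$, no tower has size in $(H_j,H_{j+1}]$. Put $H=H_j$ and $L=L(H)$. Call a tower \emph{tall} if its size exceeds $f(H)$. The other towers have size at most $H$. By the choice of $N_k$, some tower has size greater than $H_{k+3}$ and is therefore tall. We rescale the line so that the largest width of a tall tower is $1$.

Let $D$ be the union of the closures of the gaps in tall towers. At most $(k+2)H$ gaps are omitted, so $D$ has at most $k+(k+2)H$ components, each inside a single $J_b$. Over each component $D'\subseteq J_b$ take the rectangle $D'\times[0,m(b)]$, and glue its two vertical sides to each other. Glue the tops of the rectangles to the bottoms by $T$, with one exception: the segment over the last gap of each tall tower is glued by a translation to the first gap of the same tower. This gives a compact translation surface. Let $X$ be the component containing the vertical cylinder over a tall tower of width $1$.

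The gluing uses at most $2(k+2)$ subdivision points on the tops and as many on the bottoms. Each contributes an angle $\pi$, and each rectangle contributes $2\pi$. So the total cone angle of $X$ is at most $2\pi L$. The labels of the gaps in a tower are consecutive terms of $(b_i)$, and hence
\[
\operatorname{area}(X)\ge f(H)/R>L^2\kappa(L)^2 .
\]
By Theorem~\ref{vor}, $X$ contains a cylinder of width greater than $L$.

Let $\Sigma\subset X$ be the union of the vertical sides and the closed exceptional top segments. Each of these has length at most $1$, so $\Sigma$ has length at most $L$. Projecting $\Sigma$ onto a cross-section of the cylinder, we see that some closed geodesic of the cylinder misses $\Sigma$. This geodesic is not horizontal, since it misses the vertical sides. So it has direction $(-\rho,1)$ for some $\rho$. Each time it enters a rectangle with label $b'_j$ at a bottom point $y_j$, it leaves through the top of the same rectangle, over the point $y_j-\rho\,m(b'_j)$. It then continues from the image of that point under $T$. This is the required sequence.
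\end{proof}

Put $d(n)=4n(N_{8n^3}+2)$.

\begin{prop}\label{long}
Let $\Lambda$ be a string algebra with $n$ vertices, and let $\mu$ be a slope function. If $M(\gamma)$ is $\mu$-stable for a string $\gamma$ of length at least $d(n)$, then some band module is $\mu$-stable.
\end{prop}

\begin{proof}
Subtracting a multiple of $m$ from $\theta$ does not change the stable modules. So we may assume that $M(\gamma)$ has slope $0$. Fix a $\theta$-height function on $\gamma$.

We claim that no run of $\gamma$ repeats a letter. By symmetry it suffices to consider a direct run $e_1\cdots e_r$. If $e_i=e_{i+l}$ with $l>0$, then by (S2) the run has period $l$. So $e_1\cdots e_{r-l}=e_{l+1}\cdots e_r$. The left side is a quotient substring of $\gamma$ and the right side is a submodule substring. This is impossible, since $M(\gamma)$ is a brick. Thus runs have length at most $|Q_1|\le2n$.

A \emph{block} is a direct run together with the inverse run that follows it. Delete one or two runs from each end of $\gamma$, so as to leave a product of blocks $b_0\cdots b_{N-1}$ that is preceded in $\gamma$ by an inverse letter and followed by a direct letter. A block is determined by its first letter and the lengths of its two runs. So at most $k=8n^3$ different blocks occur. Blocks have length at most $4n$, and so $N\ge N_k$.

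Let $b$ be one of these blocks, with first letter $\alpha(b)$. Let $\beta(b)$ be the unique direct letter that can follow $b$. Let $\hat b$ be the string obtained from $b\,\beta(b)$ by prefixing the unique inverse letter that can precede $b$. The directions of the letters of $\hat b$ have the pattern
\begin{equation}\label{pattern}
-\ +^p\ -^q\ +\qquad(p,q\ge1).
\end{equation}
Let $z_i$ be the height of the first letter of $b_i$, and let $z_N$ be the height of the letter following $b_{N-1}$. Then $z_{i+1}=z_i+\theta[b_i]$. Let $I_b$ be the convex hull of $\{z_i:b_i=b\}$. The conditions defining a height function are convex. So each $z\in I_b$ is the height of the first letter of $b$ in a $\theta$-height function on $\hat b$, and the last letter of $\hat b$ then has height $z+\theta[b]$.

Two patterns of the form \eqref{pattern} are equal if they agree as far as both extend, when aligned at their second letters or at their last letters. By Lemma~\ref{height}(b), distinct blocks $b,b'$ therefore satisfy
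\begin{align*}
\alpha(b)=\alpha(b')&\ \Longrightarrow\ I_b\cap I_{b'}=\emptyset,\\
\beta(b)=\beta(b')&\ \Longrightarrow\ (I_b+\theta[b])\cap(I_{b'}+\theta[b'])=\emptyset .
\end{align*}

Choose real numbers $o(\alpha)$, for $\alpha\in Q_1$, that differ pairwise by more than $2\max_i|z_i|$. Put
\[
x_0=z_0+o(\alpha(b_0)),\qquad a(b)=\theta[b]+o(\beta(b))-o(\alpha(b)),\qquad m(b)=m[b],
\]
and define $x_{i+1}=x_i+a(b_i)$. Since $\beta(b_i)=\alpha(b_{i+1})$, we get
\[
J_b=I_b+o(\alpha(b)),\qquad J_b+a(b)=I_b+\theta[b]+o(\beta(b)).
\]
So Lemma~\ref{closing} applies. Let $\rho$ and $(b'_j,y_j)$ be as in its conclusion.

The interval $J_b+a(b)$ can meet $J_{b'}$ only if $\beta(b)=\alpha(b')$. Hence $\beta(b'_j)=\alpha(b'_{j+1})$ for all $j$. The periodic word $\cdots b'_0b'_1\cdots$ changes direction at each junction of blocks, so each of its runs lies in a block. It is therefore a string, equal to $w^\Z$ for some band $w$.

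Put $\eta=\theta-\rho m$ and $y'_j=y_j-o(\alpha(b'_j))$. Then $y'_{j+1}=y'_j+\eta[b'_j]$. For each proper prefix $u$ of $b'_j$, possibly empty, give the letter following $u$ the value
\[
y'_j+\eta[u]=\bigl(y'_j-\rho\,m[u]\bigr)+\theta[u].
\]
The number in parentheses lies between $y'_j$ and $y'_j-\rho\,m[b'_j]$, and so it belongs to $I_{b'_j}$. Hence the value has the sign required of that letter. We have constructed a periodic $\eta$-height function on $w^\Z$, and Lemma~\ref{height}(c) completes the proof.
\end{proof}

The last two lemmas of this section prepare the existence results. The first holds for any finite dimensional algebra.

\begin{lem}\label{glue}
Let $Q_0=S\sqcup S'$ with $S$ and $S'$ nonempty. Suppose that only finitely many indecomposable modules have top supported on $S$ and socle supported on $S'$. If $\Lambda_S$ and $\Lambda_{S'}$ have linear maximal green sequences, then so does $\Lambda$.
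\end{lem}

\begin{proof}
Take $U,\mathcal B$ for $\Lambda_S$ and $U',\mathcal B'$ for $\Lambda_{S'}$ as in Proposition~\ref{open}(b). After shrinking $U$ and $U'$, there is a constant $C$ with $|\theta_i/m_i|<C$ and $C^{-1}<m_i<C$ on both. Fix $E>C+C^3\dim\Lambda$. Given $(\theta,m)\in U$ and $(\theta',m')\in U'$, define a slope function $\mu$ for $\Lambda$ by using $(\theta+Em,m)$ on $S$ and $(\theta'-Em',m')$ on $S'$. These slope functions form an open set. The simple modules have slopes within $C$ of $E$ on $S$, and within $C$ of $-E$ on $S'$.

Let $M$ be $\mu$-stable of slope $\rho$, and let $\eta$ be the corresponding vector. Suppose first that $\rho\ge E-C$. Then $\eta_i<2C^2$ for $i\in S$, and
\[
\eta_j<-2(E-C)/C<-2C^2\dim\Lambda\qquad\text{for } j\in S'.
\]
If $S(j)$ with $j\in S'$ were a composition factor of $M$, there would be a nonzero map from $M$ to the injective hull of $S(j)$. Its image $N$ contains $S(j)$ and has dimension at most $\dim\Lambda$, so $\eta(N)<0$. This is impossible for a quotient of $M$. Thus $M$ is a $\Lambda_S$-module, and $M\in\mathcal B$. Dually, if $\rho\le-E+C$, then $M\in\mathcal B'$.

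In the remaining case, $\eta$ is positive on $S$ and negative on $S'$. Then the top of $M$ is supported on $S$ and its socle on $S'$, which leaves finitely many possibilities. Now apply Proposition~\ref{open}(b).
\end{proof}

\begin{lem}\label{noband}
Let $\Lambda$ be special biserial. The finiteness hypothesis of Lemma~\ref{glue} holds if no band has all its peaks in $S$ and all its valleys in $S'$.
\end{lem}

\begin{proof}
Band modules are excluded by assumption, and there are finitely many indecomposable projective-injective modules. Suppose that $M(\gamma)$ has top supported on $S$ and socle supported on $S'$. Runs have bounded length. So if $\gamma$ is long enough, it contains some pair of consecutive letters $\alpha^{-1}\beta$ twice, with $\alpha$ and $\beta$ arrows. The substring that starts with the first of these $\beta$ and ends with the second $\alpha^{-1}$ is a power of a band. The peaks of this band lie in $S$ and its valleys in $S'$, a contradiction.
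\end{proof}

\section{Maximal green sequences}\label{main}

We begin with finiteness. We then prove the existence theorem and its converse, and deduce the classifications.

\begin{thm}\label{finite}
Let $\Lambda$ be a special biserial algebra with $n$ vertices. Every brick in a linear maximal green sequence for $\Lambda$ is either projective-injective or a string module whose string has length less than $d(n)$. Consequently, the number of linear maximal green sequences is finite and is bounded by a computable function of $n$.
\end{thm}

\begin{proof}
Let $\mu$ induce a linear maximal green sequence for $\Lambda$. A $\overline\Lambda$-module is stable over $\overline\Lambda$ exactly when it is stable over $\Lambda$. So $\mu$ also induces a linear maximal green sequence for $\overline\Lambda$. By Proposition~\ref{known}(b), no band module is stable. By Proposition~\ref{long}, every stable string has length less than $d(n)$. There are at most $4n$ letters, so the number of such strings is bounded in terms of $n$. There are at most $n$ indecomposable projective-injective modules, and no brick occurs twice in a sequence.
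\end{proof}

\begin{cor}\label{alg}
There is an algorithm that lists the linear maximal green sequences of a given string algebra. A special biserial algebra $\Lambda$ has such a sequence if and only if $\overline\Lambda$ does.
\end{cor}

\begin{proof}
Theorem~\ref{finite} gives a computable bound on the length of a linear maximal green sequence. The mutations of a string algebra can be computed combinatorially \cite{EJR}, so we can list all maximal green sequences up to that length. By Proposition~\ref{open}(a), such a sequence is linear exactly when $\mu(M_1)>\dots>\mu(M_r)$ has a solution $(\theta,m)$. This is a finite system of real polynomial inequalities with integer coefficients, so its solvability is decidable by Tarski's theorem. The last assertion follows from Proposition~\ref{open}(b), since all but finitely many indecomposable $\Lambda$-modules are $\overline\Lambda$-modules.
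\end{proof}

We now turn to existence.

\begin{thm}\label{exist}
Let $\Lambda$ be a special biserial algebra. Then $\Lambda$ has a linear maximal green sequence in each of the following cases.
\begin{itemize}
\item[(a)] No connected component of $Q$ is $2$-regular.
\item[(b)] $Q$ is connected, and there is a set $\emptyset\ne S\subsetneq Q_0$ such that no band has all its peaks in $S$ and all its valleys outside $S$.
\item[(c)] $Q$ is connected and $2$-regular, and some successor permutation has a thread that is not sincere.
\end{itemize}
\end{thm}

\begin{proof}
Each $\Lambda_S$ is special biserial, and its quiver is the full subquiver on $S$. By (S1), a $2$-regular component of this subquiver has no further arrows attached to it in $Q$. It is therefore a component of $Q$.

(a) We use induction on $n$. A local algebra has only one brick, so assume $n\ge2$. Since $|Q_1|<2n$, some vertex $v$ is the source of at most one arrow. Then $v$ is not a peak of any band. Put $S=\{v\}$ and $S'=Q_0\setminus S$. Both $\Lambda_S$ and $\Lambda_{S'}$ satisfy (a), so Lemmas~\ref{glue} and~\ref{noband} apply.

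(b) Put $S'=Q_0\setminus S$. Since $Q$ is connected, both $\Lambda_S$ and $\Lambda_{S'}$ satisfy (a). Apply Lemmas~\ref{glue} and~\ref{noband} again.

(c) Let $S$ be the set of vertices on a thread $C$ that is not sincere. Suppose that a band has a peak at $v\in S$. Both arrows starting at $v$ occur at this peak, and at least one of them belongs to $C$. The run containing that arrow is a nonzero path starting at $v$, so it stays on $C$. It therefore ends at a valley in $S$. Thus (b) applies.
\end{proof}

This answers the question raised after \cite[Theorem 4.9]{GS}.

\begin{cor}\label{gentle}
Every finite dimensional gentle algebra has a linear maximal green sequence.
\end{cor}

\begin{proof}
In a $2$-regular component of a gentle algebra, every arrow $\alpha$ has an arrow $\beta$ with $\alpha\beta\ne0$. Since the relations have length two, there would be nonzero paths of every length. So no component is $2$-regular, and Theorem~\ref{exist}(a) applies.
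\end{proof}

The next theorem shows that case (c) of Theorem~\ref{exist} cannot be weakened without taking the lengths of the relations into account. The idea of confining $g$-vectors to a half-space goes back to the case of once-punctured closed surfaces; see \cite{Lad} and \cite[Section 4]{BST1}.

\begin{thm}\label{none}
Let $\Lambda$ be special biserial, with $Q$ $2$-regular and $n\ge2$. Let $\pi$ be a successor permutation all of whose threads are sincere. Suppose that, for each thread $C$, all paths along $C$ that are shorter than $C$ are nonzero in $\overline\Lambda$. Then $\Lambda$ has no maximal green sequence.
\end{thm}

\begin{proof}
For an arrow $\alpha$, let $C_\alpha$ be the path that starts with $\alpha$ and goes once around its thread. Let $B$ be the quotient of $KQ$ by the paths $\alpha\beta$ with $\beta\ne\pi\alpha$, and by the differences $C_\alpha-C_{\alpha'}$ with $s(\alpha)=s(\alpha')$. This is a Brauer graph algebra with all multiplicities equal to one, and it is symmetric \cite{Sch}.

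The nonzero paths of $\overline B=B/\operatorname{soc}B$ are the paths along a thread that are shorter than that thread. Hence $\overline B$ is a quotient of $\overline\Lambda$. No indecomposable projective $B$-module is a brick, so $B$ and $\overline B$ have the same bricks. By (M4) and (M2), it suffices to show that $B$ has no maximal green sequence.

Each thread passes through each vertex $c$ times, where $c=1$ if there are two threads and $c=2$ if there is one. A thread therefore carries $c^2$ nontrivial paths from $i$ to $j\ne i$ that are shorter than the thread, and $c^2-c$ such paths from $i$ to $i$. Adding the idempotents and the socle, we see that every entry of the Cartan matrix of $B$ equals $2c$.

For $X\in K^b(\operatorname{proj}B)$, let $\varepsilon(X)$ be the sum of the coordinates of its class in the basis of indecomposable projectives. Then
\[
\sum_{i\in\Z}(-1)^i\dim\Hom(X,Y[i])=2c\,\varepsilon(X)\varepsilon(Y).
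\]
Let $X$ and $Y$ be indecomposable summands of one two-term silting complex. The terms with $i>0$ vanish by definition. Those with $i<0$ also vanish, because $B$ is symmetric and so $\Hom(X,Y[i])$ is dual to $\Hom(Y,X[-i])$. Hence
\[
\dim\Hom(X,Y)=2c\,\varepsilon(X)\varepsilon(Y).
\]
Taking $X=Y$ gives $\varepsilon(X)\ne0$. It follows that $\varepsilon$ has the same sign on all indecomposable summands of the complex. A mutation keeps $n-1\ge1$ summands, so it preserves this sign. The sign is negative for $B[1]$ and positive for $B$. By (M3), there is no maximal green sequence.
\end{proof}

\begin{cor}\label{brauer}
Let $\Lambda$ be the Brauer graph algebra of a connected graph with at least two edges, with arbitrary multiplicities. If the graph has only one vertex, or has two vertices and no loops, then $\Lambda$ has no maximal green sequence. In all other cases it has a linear one.
\end{cor}

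\begin{proof}
The two exceptional cases are exactly those in which every vertex of the graph lies on every edge. If the graph has a leaf of multiplicity one, then it is not exceptional and $Q$ is not $2$-regular, so Theorem~\ref{exist}(a) applies. Otherwise $Q$ is $2$-regular, and the cycles around the vertices of the graph are the threads of a successor permutation \cite{Sch}. Such a thread is sincere exactly when its vertex lies on every edge. Paths along a thread that are shorter than the thread are nonzero in $\overline\Lambda$. Now apply Theorems~\ref{exist}(c) and~\ref{none}.
\end{proof}

A \emph{doubled cycle} is a quiver with vertex set $\Z/n$, where $n\ge2$, having two arrows $i\to i+1$ for each $i$ and no other arrows. The obstruction that it presents is the one observed for quivers by Muller \cite{Mul}, and for $n=2$ in \cite[Example 4.6]{GS}. We show that among domestic algebras there is no other.

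\begin{thm}\label{domestic}
No algebra whose quiver is a doubled cycle has a maximal green sequence. Every connected domestic special biserial algebra whose quiver is not a doubled cycle has a linear maximal green sequence.
\end{thm}

\begin{proof}
Let $Q$ be a doubled cycle. For each $i$, the Kronecker algebra on the two arrows $i\to i+1$ is a quotient of $\Lambda$. Its only maximal green sequence is $S(i+1),S(i)$. By (M4), $S(i+1)$ enters any maximal green sequence for $\Lambda$ strictly before $S(i)$. This cannot hold for all $i\in\Z/n$.

For the second statement we may assume that $n\ge2$ and, by Theorem~\ref{exist}(a), that $Q$ is $2$-regular. Since $Q$ is connected and is not a doubled cycle, there is a vertex $v$ whose outgoing arrows $\alpha,\alpha'$ have different targets.

Every letter has exactly one successor and exactly one predecessor of the opposite direction. So the string that starts with $\alpha$ and alternates between direct and inverse letters is periodic. Its period is a band $z$ that begins with $\alpha$ and ends with $\alpha'^{-1}$. The second letter of $z$ is $\beta^{-1}$, where $\beta\ne\alpha$ and $t(\beta)=t(\alpha)$. Thus $\beta\neq\alpha'$, and $s(\beta)$ is a peak of $z$ different from $v$.

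Suppose that some band $w$ has all its peaks at $v$. After rotating and possibly inverting $w$, it begins with $\alpha$ and ends with $\alpha'^{-1}$. For each $j\geq1$, the word $w^jz$ is then a power of a band $w_j$. The number of peaks of $w^jz$ away from $v$ is positive and independent of $j$, and it bounds the exponent. So the lengths of the $w_j$ tend to infinity, which contradicts the assumption that $\Lambda$ is domestic. Hence Theorem~\ref{exist}(b) applies with $S=\{v\}$.
\end{proof}

We can now say exactly how much the quiver alone determines.

\begin{cor}\label{quivers}
Let $Q$ be a connected quiver with at least two vertices that satisfies \textup{(S1)}.
\begin{itemize}
\item[(a)] If $Q$ is not $2$-regular, every special biserial algebra with quiver $Q$ has a maximal green sequence.
\item[(b)] If $Q$ is a doubled cycle, none has one.
\item[(c)] In all other cases, some string algebras with quiver $Q$ have one and some do not.
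\end{itemize}
\end{cor}

\begin{proof}
Only (c) remains. The algebra with quiver $Q$ and radical square zero is domestic, since each of its bands alternates in direction and is determined by its first letter. It has a maximal green sequence by Theorem~\ref{domestic}. On the other hand, $Q$ has an Euler circuit, which defines a permutation $\pi$ with a single thread. The corresponding string algebra $\overline B$ from the proof of Theorem~\ref{none} has no maximal green sequence.
\end{proof}

Combining Theorems~\ref{finite}, \ref{exist} and~\ref{domestic} gives the following summary.

\begin{cor}
Let $\Lambda$ be a connected special biserial algebra with at least one of the following properties.
\begin{itemize}
\item Some vertex of $Q$ has degree at most three, as is the case for every gentle algebra.
\item $Q$ is $2$-regular and some thread misses a vertex.
\item $\Lambda$ is domestic and $Q$ is not a doubled cycle.
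\end{itemize}
Then $\Lambda$ has at least one, and only finitely many, linear maximal green sequences.
\end{cor}

What is left of the existence problem is the case of one or two sincere threads with some relation shorter than its thread. There the answer does depend on the relations, as our last example shows.

\begin{ex}
Let $Q$ have vertex set $\Z/3$ and arrows $\alpha_i\colon i\to i+1$ and $\beta_i\colon i+1\to i$. For $\ell\ge2$, let $\Lambda_\ell$ be the quotient of $KQ$ by all paths $\alpha_i\beta_i$ and $\beta_i\alpha_i$ and all paths of length $\ell$. The $\alpha_i$ and the $\beta_i$ form two sincere threads of length three. The algebra $\Lambda_2$ is domestic, so it has a linear maximal green sequence by Theorem~\ref{domestic}. For $\ell\ge3$, Theorem~\ref{none} shows that $\Lambda_\ell$ has no maximal green sequence.
\end{ex}

\end{document}
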